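\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frakA}{\mathfrak{A}}
\newcommand{\frakB}{\mathfrak{B}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ud}{\,\mathrm{d}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

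\title[Christoffel--Darboux kernel in the whole bulk]
{Christoffel--Darboux kernel in the whole bulk for periodically modulated Jacobi parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For periodically modulated Jacobi parameters in a Stolz class, \'Swiderski and Trojan found the asymptotics of the Christoffel--Darboux kernel on compact sets, which carry a vanishing fraction of its mass. We determine it in the whole bulk. If the gaps of the periodic background are open, no further hypothesis is needed outside a negligible set. If the parameters grow regularly up to a relative error $O(1/n)$, which is optimal, we find the local limit at every point. For period one it is the sine kernel, uniformly in the bulk. For longer periods, discrete sine kernels and fully occupied lattices appear, although the measure has a continuous positive density.
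\end{abstract}

\maketitle

\section{Introduction}
Consider a probability measure $\mu$ on $\RR$ with infinite support and finite moments of all orders. Its orthonormal polynomials are generated from $p_{-1}=0$ and $p_0=1$ by
\begin{equation}\label{eq:rec}
 xp_n(x)=a_np_{n+1}(x)+b_np_n(x)+a_{n-1}p_{n-1}(x),\qquad n\ge0,
\end{equation}
where $a_n>0$ and $b_n\in\RR$ are the Jacobi parameters. Conversely, parameters satisfying the Carleman condition $\sum 1/a_n=\infty$ come from exactly one measure. We study the Christoffel--Darboux kernel and, when $\mu$ has a density $\mu'$, its weighted form:
\[
 K_n(x,y)=\sum_{j=0}^{n-1}p_j(x)p_j(y),\qquad
 \tilde K_n(x,y)=\sqrt{\mu'(x)\mu'(y)}\,K_n(x,y).
\]
This is the correlation kernel of the \emph{orthogonal polynomial ensemble}, which consists of $n$ random points $\lambda_1,\dots,\lambda_n$ with law proportional to $\prod_{j<k}(\lambda_j-\lambda_k)^2\prod_j\mathrm d\mu(\lambda_j)$.

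For compactly supported $\mu$, the growth of $K_n(x,x)$ and the scaling limit, expressed by $\sinc z=(\sin z)/z$, are described in \cite{MNT,Lub09,Tot}. Eichinger, Luki\'c and Simanek \cite{ELS} obtained the sine kernel near a fixed point for any determinate measure satisfying a local condition there. For exponential weights, the asymptotics is known throughout the growing interval occupied by the ensemble, under hypotheses on $\mu'$; see \cite{DKMVZ,LL}. Here the hypotheses are placed on the Jacobi parameters.

Let $\alpha_n>0$ and $\beta_n\in\RR$ be $N$-periodic. Following \cite{JN}, the parameters are called \emph{$N$-periodically modulated} if
\[
 a_n\to\infty,\qquad \frac{a_{n-1}}{a_n}-\frac{\alpha_{n-1}}{\alpha_n}\to0,\qquad
 \frac{b_n}{a_n}-\frac{\beta_n}{\alpha_n}\to0 .
\]
Put
\[
 \frakX_n(t)=\frakB_{n+N-1}(t)\cdots\frakB_n(t),\qquad
 \frakB_n(t)=\sqrt{\frac{\alpha_n}{\alpha_{n-1}}}
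 \begin{pmatrix}0&1\\-\frac{\alpha_{n-1}}{\alpha_n}&\frac{t-\beta_n}{\alpha_n}\end{pmatrix}.
\]
Let $\omega$ be the equilibrium measure of $\Sigma=\{t\in\RR:|\tr\frakX_0(t)|\le2\}$. The $N$ components of $\{|\tr\frakX_0|<2\}$ are the \emph{bands}. We say that \emph{the gaps are open} if the bands have disjoint closures. This is automatic for $N=1$ and generic otherwise. The Stolz class $\calD_r$ of \cite{Stolz} consists of the bounded sequences with $\sum_j|\Delta^lx_j|^{r/l}<\infty$ for $1\le l\le r$, where $\Delta x_j=x_{j+1}-x_j$. Our standing hypothesis is the following.
\begin{itemize}
\item[(H)] The parameters are $N$-periodically modulated, the Carleman condition holds, $|\tr\frakX_0(0)|<2$, and for some $r\ge1$ and all $0\le i<N$,
\[
 \Big(\frac{a_{jN+i-1}}{a_{jN+i}}:j\in\NN\Big),\ \Big(\frac{b_{jN+i}}{a_{jN+i}}:j\in\NN\Big)\in\calD_r .
\]
\end{itemize}

\'Swiderski and Trojan assumed (H) together with $(1/a_{jN+i}:j\in\NN)\in\calD_r$ for all $i$. Then $\mu$ has a continuous positive density (\cite{ST0}, see \cite[Theorem 4.2]{ST1}). They proved in \cite[Theorems 1.2 and 1.3]{ST1} that, locally uniformly,
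\begin{equation}\label{eq:local}
 \lim_{n\to\infty}\frac1{\rho_n}K_n\Big(x+\frac u{\rho_n},x+\frac v{\rho_n}\Big)
 =\frac{\omega'(0)}{\mu'(x)}\sinc\big(\pi\omega'(0)(u-v)\big),\qquad
 \rho_n=\sum_{j<n}\frac{\alpha_j}{a_j},
\end{equation}
for $u=v=0$ if $r$ is arbitrary, and for all real $u,v$ if $r=1$. The restriction on $r$ can now be lifted by \cite[Theorem 1.4]{ELS}. Later work treats the case $|\tr\frakX_0(0)|=2$ \cite{ST2,ST3}, the zeros \cite{ST4}, and modifications of $\mu$ \cite{Sw}.

In all these pointwise results $x$ stays in a compact set, which holds on average only $O(\rho_n)=o(n)$ of the $n$ points. Less is known from the recurrence on the scale $x\asymp a_n$. There are weak limits for the zeros \cite{ND,KVA}. For $N=1$ there are also asymptotics of $p_n$, if the coefficients have complete expansions or are sampled from smooth functions \cite{WW,GBV}. We know of no pointwise asymptotics of the kernel on this scale under hypotheses of Stolz type.

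Fix a positive sequence $(c_n)$ with $a_n/c_n-\alpha_n\to0$, and interpolate it linearly to $(c_s:s\ge0)$. Let $\Lambda$ be the band containing $0$, and let $s(x)$ be the infimum of those $s\ge0$ for which $x/c_{s'}\in\Lambda$ whenever $s'\ge s$. Define
\[
 D_n(x)=\int_0^n\omega'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s},\qquad
 \tau_n(x)=\int_{\min(s(x),n)}^n\omega'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}.
\]
The function $D_n$ has integral $n$ and is the usual prediction for the density of zeros. It turns out that $\tau_n$, which may be smaller, governs the values of the kernel.

\begin{main}\label{thm:A}
Assume \textup{(H)}.
\begin{enumerate}
\item[(i)] The measure $\mu$ has a continuous positive density, and \eqref{eq:local} holds locally uniformly in $x,u,v\in\RR$.
\item[(ii)] If the gaps are open, there are sets $\Omega_n$ with $\int_{\RR\setminus\Omega_n}D_n=o(n)$ such that for every $L>0$,
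\[
 |\tilde K_n(x,y)|=\tau_n(x)\big|\sinc\big(\pi\tau_n(x)(x-y)\big)\big|+o(D),\qquad D=\max\big(D_n(x),D_n(y)\big),
\]
uniformly for $x,y\in\Omega_n$ with $|x-y|\le L/D$. In particular, $\mu'(x)K_n(x,x)=\tau_n(x)+o(D_n(x))$ on $\Omega_n$.
\end{enumerate}
\end{main}

The new point in (i) is that the condition on $1/a_n$ is redundant. Part (ii) requires neither monotonicity nor a growth rate. To describe every point we use the following condition.
\begin{itemize}
\item[(R)] We have $c_{n+1}/c_n-1\asymp1/(n+1)$ and
\[
 \frac{a_n}{c_n}=\alpha_n+\xi_n+O\Big(\frac1n\Big),\qquad
 \frac{b_n}{c_n}=\beta_n+\xi'_n+O\Big(\frac1n\Big),
\]
where $\xi_n,\xi_n'\to0$ and $|\xi_{n+N}-\xi_n|+|\xi'_{n+N}-\xi'_n|=o(1/n)$.
\end{itemize}

\begin{main}\label{thm:B}
Assume \textup{(H)}, \textup{(R)} and that the gaps are open. Let $I\subset\Lambda$ be a compact interval with non-empty interior. Then
\begin{equation}\label{eq:global}
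 \lim_{n\to\infty}\frac1{\tau_n(x)}\tilde K_n\Big(x+\frac u{\tau_n(x)},x+\frac v{\tau_n(x)}\Big)=\sinc\big(\pi(u-v)\big)
\end{equation}
uniformly in $x\in c_nI$ and locally uniformly in $u,v\in\RR$, if and only if each of the half-lines $(-\infty,0)$, $(0,\infty)$ that meets $I$ meets no band other than $\Lambda$. In particular, for $N=1$ this holds for every $I$.
\end{main}

For bounded $x$ this is \eqref{eq:local}. The next theorem describes what happens when other bands are present. Changing the signs of $b_n$ and $\beta_n$ reflects $\mu$, so we consider $x>0$. Let $\Lambda_0=\Lambda,\Lambda_1,\dots,\Lambda_d$ be the bands meeting $(0,\infty)$, in increasing order, and put $\omega_i'=\omega'\mathbf 1_{\Lambda_i}$. The \emph{sine process of density} $\sigma\ge0$ is the determinantal process on $\RR$ with kernel $\sigma\sinc(\pi\sigma(u-v))$. For $\sigma\in[0,1]$, the same kernel on $\ZZ$ defines the \emph{discrete sine process with filling} $\sigma$. Filling $1$ gives all of $\ZZ$, and filling $0$ gives the empty set.

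\begin{main}\label{thm:C}
Assume \textup{(H)}, \textup{(R)} and that the gaps are open. Let $t>0$ and $x=tc_n$. Every sequence $n\to\infty$ has a subsequence along which the finite limits
\[
 \sigma_i=\lim\frac{c_n}n\int_0^n\omega_i'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}\quad(i\ge0),\qquad
 \gamma_i=\lim\frac{c_n}n\int_0^\infty\omega_i'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}>0\quad(i\ge1)
\]
exist, and the point process $\{n(\lambda_j-x)/c_n\}$ converges in distribution. The limit is the superposition of the following independent processes: the sine process of density $\sigma_0$ and, for each $1\le i\le d$, the discrete sine process with filling $\sigma_i/\gamma_i$ on a translate of $\gamma_i^{-1}\ZZ$.
\end{main}

For example, take $a_n=c_n=\sqrt{n+1}$ and $b_n=\beta_na_n$, where $\beta_n$ alternates between $1$ and $2$. The bands are $(\frac{3-\sqrt{17}}2,1)$ and $(2,\frac{3+\sqrt{17}}2)$. For $0<t<1$ we obtain a sine process together with a full lattice. For $1\le t\le2$ only the lattice remains. In the second band we obtain a non-trivial discrete sine process. The last two limits are familiar for discrete measures \cite{BKMM}, but here $\mu'$ is continuous and positive.

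Finally, the exceptional set in Theorem \ref{thm:A} cannot be omitted even for $N=1$, and the error $O(1/n)$ in (R) cannot be enlarged.

\begin{main}\label{thm:D}
Let $a_n=c_n=\sqrt{n+1}$, and let $0<L_n\to\infty$. There is a sequence $(b_n)$ with $|b_n|/c_n\le L_n/n$ such that \textup{(H)} holds with $N=r=1$, $\alpha_n=1$, $\beta_n=0$, and
\[
 \limsup_{n\to\infty}\frac{\tilde K_n(c_n,c_n)}{\tau_n(c_n)}=\infty .
\]
\end{main}

Closed gaps are covered in Theorems \ref{thm:B} and \ref{thm:C} only if $\xi=\xi'=0$; see Remark \ref{rem:closed}. We do not study the Airy scale at the edges.

We now outline the proofs. To each solution of \eqref{eq:rec} we attach a quadratic quantity, its action. It is nearly constant while $x/c_j$ moves inside a band, uniformly in $x$. This is a version of the iterated diagonalization of \cite{Stolz,ST0}. The difficulty lies at the turning points, where $x/c_j$ crosses an edge of $\Sigma$. In general we control them in measure; for universality in measure with compact support, see \cite{Lub12}. Under (R) we use a positive commutator estimate in the spirit of \cite{DF}, which needs no special functions. We then cut the Jacobi matrix inside the gaps, as in \cite{SS}, and the finite blocks produce the lattices. The example in Theorem \ref{thm:D} is a resonant perturbation of Wigner--von Neumann type, built in Pr\"ufer variables (cf.\ \cite{KLS}).

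Section \ref{sec:def} introduces the action, and Section \ref{sec:band} studies it inside a band. Section \ref{sec:gen} completes the proof of Theorem \ref{thm:A}. Theorems \ref{thm:B} and \ref{thm:C} are proved in Section \ref{sec:reg}, and Theorem \ref{thm:D} in Section \ref{sec:ex}.

\subsection*{Notation}
We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. Constants may depend on the Jacobi parameters and on fixed compact sets, but not on $x$, on the indices or on the solution. Dependence on a small parameter $\delta$ is marked by a subscript.

\section{Definitions}\label{sec:def}
From now on (H) is assumed. Thus $c_n\to\infty$, $c_{n+1}/c_n\to1$ and $b_n/c_n-\beta_n\to0$. Let $A$ be the self-adjoint Jacobi matrix on $\ell^2(\NN_0)$, that is, multiplication by $x$ in the basis $(p_n)$ of $L^2(\mu)$. Let $\frakA$ be the periodic Jacobi matrix on $\ell^2(\ZZ)$ with entries $\alpha_n,\beta_n$.

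We use the following facts from \cite[Chapter 5]{Simon}. The spectrum of $\frakA$ is $\Sigma$ and is absolutely continuous. The density $\omega'$ is continuous and positive in the bands. At a boundary point $t_*$ of $\Sigma$ we have $\tr\frakX_0'(t_*)\ne0$, $\frakX_0(t_*)\ne\pm\Id$ and $\omega'(t)\lesssim|t-t_*|^{-1/2}$.

Put $a_{-1}=1$. A \emph{solution at} $x\in\RR$ is a real sequence $(u_n:n\ge-1)$ satisfying \eqref{eq:rec}. The vectors $\vec u_n=\sqrt{a_{n-1}}\,(u_{n-1},u_n)^T$ obey
\begin{equation}\label{eq:B}
 \vec u_{n+1}=B_n(x)\vec u_n,\qquad
 B_n(x)=\sqrt{\frac{a_n}{a_{n-1}}}\begin{pmatrix}0&1\\-\frac{a_{n-1}}{a_n}&\frac{x-b_n}{a_n}\end{pmatrix}
 =\frakB_n\Big(\frac x{c_n}\Big)+o(1),
\end{equation}
uniformly for bounded $x/c_n$.

The group $\SL(2,\RR)$ acts on the upper half-plane $\CC_+$ by M\"obius maps $\zeta\mapsto X\cdot\zeta$. For $\zeta\in\CC_+$ and $v\in\RR^2$ let $\ell_\zeta(v)=(v_1-\zeta v_2)/\sqrt{\Im\zeta}$. Direct computation gives
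\begin{gather}
 \Im\big(\ell_\zeta(v)\overline{\ell_\zeta(w)}\big)=\det(v,w),\qquad
 \ell_{X\cdot\zeta}(Xv)=\frac{|X_{21}\zeta+X_{22}|}{X_{21}\zeta+X_{22}}\,\ell_\zeta(v),\label{eq:inv}\\
 |\ell_{\zeta'}(v)-\ell_\zeta(v)|\lesssim\frac{|\zeta'-\zeta|}{\Im\zeta}\,|\ell_\zeta(v)|
 \qquad\text{if }|\zeta'-\zeta|\le\tfrac12\Im\zeta.\label{eq:lip}
\end{gather}
For $t$ in a band, let $\zeta_n(t)\in\CC_+$ be the fixed point of $\frakX_n(t)$. Then $\frakB_n(t)\cdot\zeta_n(t)=\zeta_{n+1}(t)$, and \cite[(3.1)]{ST1} reads
\begin{equation}\label{eq:omega}
 \pi\omega'(t)=\frac1{2N}\sum_{n=0}^{N-1}\frac1{\alpha_{n-1}\Im\zeta_n(t)} .
\end{equation}
If $x/c_n$ lies in a band, the \emph{action} of a solution $u$ at $x$ is
\[
 \calS_n(u)=\big|\ell_{\zeta_n(x/c_n)}(\vec u_n)\big|^2 .
\]

\begin{lemma}\label{lem:mean}
Let $I$ be a compact interval in a band. For each fixed $L\in\NN$, all large $n$, $x/c_n\in I$ and any solution $u$ at $x$,
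\[
 \sum_{j=n}^{n+L-1}u_j^2=\frac{\calS_n(u)}{c_n}\Big(\pi L\,\omega'\Big(\frac x{c_n}\Big)+O(1)\Big),
\]
where the bound on $O(1)$ does not depend on $L$.
\end{lemma}
\begin{proof}
Let $t=x/c_n$. By \eqref{eq:B}, $\vec u_j$ differs by $o(|\vec u_n|)$ from $v_j=\frakB_{j-1}(t)\cdots\frakB_n(t)\vec u_n$. By \eqref{eq:inv}, the number $z_j=\ell_{\zeta_j(t)}(v_j)$ has modulus $\calS_n(u)^{1/2}$, and $z_{j+N}/z_j$ is an eigenvalue of $\frakX_j(t)$ depending only on $j$ modulo $N$. It stays away from $\pm1$. Hence, along each residue class, the partial sums of $(\Im z_j)^2-\frac12\calS_n(u)$ are $O(\calS_n(u))$. Since
\[
 c_nu_j^2=\frac{(\Im z_j)^2}{\alpha_{j-1}\Im\zeta_j(t)}+o(\calS_n(u)),
\]
the lemma follows from \eqref{eq:omega}.
\end{proof}

The next lemma reduces the scaling limit to the diagonal.

\begin{lemma}\label{lem:phase}
Let $u(x)$ be solutions at $x$ such that $\vec u_m(x)\neq0$ is independent of $x$. Fix $n>m$ and $\zeta\in\CC_+$, and write $\ell_\zeta(\vec u_n(x))=R(x)e^{-i\phi(x)}$ with $R>0$ and $\phi$ smooth. Then
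\[
 \phi'(x)=R(x)^{-2}\sum_{j=m}^{n-1}u_j(x)^2 .
\]
If $\phi'=(\pi+o(1))\tau$ on an interval of length $O(1/\tau)$, then for $x,y$ in that interval
\begin{equation}\label{eq:sinc}
 \sum_{j=m}^{n-1}u_j(x)u_j(y)=\pi\tau R(x)R(y)\big(\sinc(\pi\tau(x-y))+o(1)\big).
\end{equation}
For $n<m$ the formula for $\phi'$ holds with the sum replaced by $-\sum_{j=n}^{m-1}u_j(x)^2$.
\end{lemma}
\begin{proof}
The recurrence gives $(x-y)u_j(x)u_j(y)=\Delta\det(\vec u_j(y),\vec u_j(x))$. This determinant vanishes at $j=m$. At $j=n$ it equals $R(x)R(y)\sin(\phi(x)-\phi(y))$, by \eqref{eq:inv}. Sum over $j$ and divide by $x-y$.
\end{proof}

\section{Asymptotics inside a band}\label{sec:band}
\subsection{Auxiliary results}

\begin{lemma}\label{lem:normal}
Let $F$ be a smooth map from a neighborhood of a compact set $Y$ in a Euclidean space into $\SL(2,\RR)$, with $|\tr F|<2$. Let $\zeta(y)\in\CC_+$ be the fixed point of $F(y)$, and let $R\in\NN$. Suppose that $y_j\in Y$ for $m\le j\le n+2R$ and that
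\[
 V=\sum_{l=1}^R\sum_{j=m}^{n+R}|\Delta^ly_j|^{R/l}
\]
is small enough. Then non-zero real vectors with $v_{j+1}=F(y_j)v_j$ satisfy
\[
 |\ell_{\zeta(y_n)}(v_n)|=\big(1+O(V^{1/R})\big)|\ell_{\zeta(y_m)}(v_m)| .
\]
The constants depend only on $F$, $Y$ and $R$.
\end{lemma}
\begin{proof}
Say that an expression has \emph{order} $l$ if it is a finite sum of terms of the following kind: a function of $(y_j,y_{j+1},\dots,y_{j+R})$, smooth near the diagonal, times a product of coordinates of differences $\Delta^{l_i}y_{j+k_i}$, where $l_i\ge1$ and $\sum l_i=l$. Orders add under multiplication. By Taylor's formula, a smooth function vanishing on the diagonal has order $1$. Hence, by the Leibniz rule, $\Delta$ raises the order by one.

For $1\le l\le R$ we construct a smooth function $\zeta^{l}_j$ of $y_j,\dots,y_{j+l-1}$, equal to $\zeta(y_j)$ on the diagonal, such that
\[
 \varepsilon^l_j=F(y_j)\cdot\zeta^l_j-\zeta^l_{j+1}
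\]
has order $l$. Start with $\zeta^1_j=\zeta(y_j)$. Let $\nu(y)$ be the derivative of the M\"obius map $F(y)$ at $\zeta(y)$. Since $|\tr F|<2$, we have $\nu\ne1$. Put $h_j=\varepsilon^l_j/(1-\nu(y_j))$ and $\zeta^{l+1}_j=\zeta^l_j+h_j$. The difference quotient of $F(y_j)$ between $\zeta^l_j$ and $\zeta^{l+1}_j$ is $\nu(y_j)+g_j$, with $g_j$ of order $1$. Therefore $\varepsilon^{l+1}_j=g_jh_j-\Delta h_j$ has order $l+1$.

Young's inequality gives $\sum_{j=m}^{n-1}|\varepsilon^R_j|\lesssim V$. By \eqref{eq:inv} and \eqref{eq:lip}, $|\ell_{\zeta^R_j}(v_j)|$ thus changes by a factor $1+O(V)$ between $m$ and $n$. It remains to note that $|\zeta^R_j-\zeta(y_j)|\lesssim V^{1/R}$.
\end{proof}

Recall that $\calD_r$ is an algebra and $\calD_r\subset\calD_{r+1}$; see \cite[Section 2]{ST0}.

\begin{lemma}\label{lem:w}
Let $M>0$ and $w_j=x/a_{jN}$. Then $\sum_{l=1}^{2r}\sum_{j=m}^n|\Delta^lw_j|^{2r/l}\to0$ as $m\to\infty$, uniformly over $n\ge m$ and $x$ such that $|w_j|\le M$ for $m\le j\le n$.
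\end{lemma}
\begin{proof}
We may take $x>0$. The sequence $e_j=a_{jN}/a_{jN+N}-1$ tends to $0$ and belongs to $\calD_r$. For any sequence $f$ we have $\Delta(wf)_j=w_j(e_jf_{j+1}+\Delta f_j)$. By induction, $\Delta^lw_j/w_j$ is a sum of products of factors $\Delta^ie_{j+k}$ with $0\le k\le l$, in which the numbers $i+1$ add up to $l$. By Young's inequality,
\[
 |\Delta^lw_j|^{2r/l}\lesssim\sum_{k=0}^{l}\Big(w_{j+k}e_{j+k}^{2r}+\sum_{i=1}^{l-1}|\Delta^ie_{j+k}|^{2r/(i+1)}\Big).
\]
The terms with $i\ge1$ are summable in $j$, because $2r/(i+1)\ge\max(r/i,1)$. It remains to bound $S=\sum_{j=m}^{n+2r}w_je_j^{2r}$. Since $w_je_j=\Delta w_j$, summation by parts gives
\[
 S\le o(1)+\sum_{j=m}^{n+2r}w_{j+1}\big|\Delta(e_j^{2r-1})\big| .
\]
For large $m$ we have $w_{j+1}\le2w_j\le4M$ in this range, and
\[
 \big|\Delta(e_j^{2r-1})\big|\le Ce_j^{2r-2}|\Delta e_j|+C|\Delta e_j|^{2r-1}\le\tfrac14e_j^{2r}+C'|\Delta e_j|^r .
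\]
Thus $S\le\frac12S+o(1)$.
\end{proof}

\subsection{Christoffel functions}

\begin{proposition}\label{prop:band}
Let $I$ be a compact interval in a band. Suppose that $x/c_j\in I$ for $m\le j\le n$, and let $u$ be a solution at $x$. Then $\calS_n(u)=(1+o(1))\calS_m(u)$ as $m\to\infty$. If also $n-m\to\infty$, then
\[
 \sum_{j=m}^{n-1}u_j^2=(\pi+o(1))\,\calS_n(u)\int_m^n\omega'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}.
\]
Both statements are uniform in $x$, $n$ and $u$.
\end{proposition}
\begin{proof}
Let $y_j$ consist of $x/a_{jN}$ and the ratios $a_{k-1}/a_k$, $b_k/a_k$ for $jN\le k<jN+N$. Then $B_{jN+N-1}(x)\cdots B_{jN}(x)=F(y_j)$ with $F$ smooth. For large $m$, the relevant $y_j$ lie in an arbitrarily small neighborhood of a segment on which $F$ takes the values $\frakX_0(t)$, $t\in I$. Apply Lemma \ref{lem:normal} with $R=2r$. By (H) and Lemma \ref{lem:w}, $V\to0$. This proves the first statement for multiples of $N$. By \eqref{eq:B}, a single step changes the action by a factor $1+o(1)$, so it holds in general.

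For the second statement, divide $[m,n)$ into intervals of lengths between $L$ and $2L$. Apply Lemma \ref{lem:mean} to each of them, and then let $L\to\infty$.
\end{proof}

By Lemma \ref{lem:w} with $x=1$ and the algebra property, $(1/a_{jN+i}:j\in\NN)\in\calD_{2r}$ for all $i$. So the hypotheses of \cite[Theorem 1.2]{ST1} hold with $2r$ in place of $r$. Consequently $\mu$ has a continuous positive density, and \eqref{eq:local} holds for $u=v=0$. If $N$ divides $m$, the same applies to the measure $\mu_m$ with Jacobi parameters $(a_{j+m}),(b_{j+m})$.

\begin{corollary}\label{cor:density}
Let $I\subset\Lambda$ be a compact interval containing $0$. Let $N$ divide $m\ge0$, and let $u$ be the solution at $x$ with $u_{m-1}=0$, $u_m=1$. If $x/c_j\in I$ for all $j\ge n$, then
\[
 \pi\mu_m'(x)\,\calS_n(u)=1+o(1)
\]
as $n\to\infty$, uniformly in $x$ and $m$.
\end{corollary}
\begin{proof}
By Proposition \ref{prop:band}, the limit $\calS_\infty(u)$ exists and $\calS_n(u)/\calS_\infty(u)\to1$ uniformly. For fixed $x$ and $m$, the same proposition gives $\rho_k^{-1}\sum_{j=m}^{k-1}u_j^2\to\pi\omega'(0)\calS_\infty(u)$. By \eqref{eq:local} for $\mu_m$, this limit is $\omega'(0)/\mu_m'(x)$.
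\end{proof}

\subsection{Christoffel--Darboux kernel}

\begin{proof}[Proof of Theorem \ref{thm:A}(i)]
Apply Lemma \ref{lem:phase} with $u=p$, $m=0$ and $\zeta=\zeta_n(0)$. By Corollary \ref{cor:density}, $\pi\mu'R^2\to1$ locally uniformly. The diagonal case of \eqref{eq:local} then gives $\phi'=(\pi+o(1))\omega'(0)\rho_n$, and \eqref{eq:sinc} is the assertion.
\end{proof}

\begin{proposition}\label{prop:off}
Let $I\subset\Lambda$ be a compact interval containing $0$, and let $L>0$. Suppose that $m\to\infty$, $n-m\to\infty$, $y/x\to1$, and $x/c_j,\,y/c_j\in I$ for all $j\ge m$. Put $\tau=\tau_n(x)-\tau_m(x)$. If $|x-y|\le L/\tau$, then
\[
 \Big||\tilde K_n(x,y)|-\tau\big|\sinc(\pi\tau(x-y))\big|\Big|\le(1+7L)\,|\tilde K_m(x,y)|+o(\tau).
\]
\end{proposition}
\begin{proof}
For $z$ between $x$ and $y$, let $u(z)$ be the solution at $z$ with $\vec u_m(z)=\sqrt{\pi\mu'(x)}\,\vec p_m(x)$. By Corollary \ref{cor:density} and Proposition \ref{prop:band}, its action is $1+o(1)$ from $m$ on, and $\sum_{j=m}^{n-1}u_j(z)^2=(\pi+o(1))\tau$. Lemma \ref{lem:phase} with $\zeta=\zeta_n(x/c_n)$ gives
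\[
 \sum_{j=m}^{n-1}u_j(x)u_j(y)=\pi\tau\big(\sinc(\pi\tau(x-y))+o(1)\big).
\]
Let $v=\sqrt{\pi\mu'(y)}\,p(y)$. In the norm $|\ell_{\zeta_m(y/c_m)}|$, the vectors $\vec u_m$ and $\vec v_m$ have length $1+o(1)$. By the Christoffel--Darboux formula, their determinant has modulus $\pi|x-y||\tilde K_m(x,y)|$. By \eqref{eq:inv} this controls the sine of the angle between them. So, for a suitable sign, $w=v\mp u(y)$ satisfies
\[
 \calS_m(w)^{1/2}\le2\pi|x-y||\tilde K_m(x,y)|+o(1).
\]
By Proposition \ref{prop:band} and the Cauchy--Schwarz inequality, $|\sum_{j=m}^{n-1}u_j(x)w_j|\le(\pi+o(1))\tau\calS_m(w)^{1/2}$. Since $\sum_{j=m}^{n-1}u_j(x)v_j=\pi(\tilde K_n-\tilde K_m)(x,y)$, the proposition follows.
\end{proof}

\section{The whole bulk in the general case}\label{sec:gen}
Assume that the gaps are open. By reflection it suffices to consider $x>0$. Put
\[
 \lambda=\sup\Lambda,\qquad\underline c_j=\min_{l\ge j}c_l,\qquad m(x)=\min\{j:x<\lambda\underline c_j\}.
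\]
Then $\underline c_{j+1}/\underline c_j\to1$. The function $m$ is non-decreasing and unbounded, and $x/c_{m(x)}\to\lambda$ as $x\to\infty$. For Borel sets $E$,
\begin{equation}\label{eq:mass}
 \int_ED_n=\int_0^n\omega(E/c_s)\ud s .
\end{equation}
In particular, a bounded set has mass $o(n)$. Moreover, $D_n$ vanishes outside an interval $[-M_n,M_n]$ with $\log M_n=o(n)$. Write $j\wedge n=\min(j,n)$.

\begin{lemma}\label{lem:trap}
For $q>1$ let $W_{n,q}(x)=\tilde K_{m(qx)\wedge n}(x,x)+\tau_{m(qx)\wedge n}(x)$. Then
\[
 \lim_{q\downarrow1}\limsup_{n\to\infty}\frac1n\int_0^\infty\min(W_{n,q},D_n)\ud x=0 .
\]
\end{lemma}
\begin{proof}
Dilate $p_j^2\,\mathrm d\mu$ by $1/c_j$. Along each residue class modulo $N$, the moments of these measures converge to those of a spectral measure of $\frakA$. So the measures converge weakly to a limit that is supported in $\Sigma$ and has no atoms, and their distribution functions converge uniformly. Hence the intervals $E_j=[\lambda\underline c_j/q,\lambda\underline c_jq]$ satisfy
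\[
 \int_{E_j}p_j^2\ud\mu+\sup_{j\le s\le j+1}\omega(E_j/c_s)\le\kappa(q)+o(1),
\]
where $\kappa(q)\to0$ as $q\downarrow1$. If $m(x/q)\le j<m(qx)$, then $x\in E_j$. The same holds if $s(x)<s<m(qx)$ for some $s\in(j,j+1)$ and $j$ is large. By Fubini's theorem, the integral of $W_{n,q}(x)-\tilde K_{m(x/q)\wedge n}(x,x)\ge0$ is at most $(\kappa(q)+o(1))n$.

It therefore suffices to fix $q$ with $(\lambda,q\lambda]\cap\Sigma=\emptyset$ and to prove
\begin{equation}\label{eq:trap}
 \int_0^\infty\min\big(\tilde K_{m(x/q)\wedge n}(x,x),D_n(x)\big)\ud x=o(n).
\end{equation}
Constants may now depend on $q$. Let $I_k=[q^{k/2},q^{(k+1)/2})$, $I_k^*=I_{k-1}\cup I_k\cup I_{k+1}$ and $m_k=m(q^{(k-1)/2})$. Then $m(x/q)\le m_k$ on $I_k$, and $a_{m_k}\lesssim|I_k|$ for $k\ge0$. The intervals $I_k/c_{m_k}$ tend to $[\sqrt q\lambda,q\lambda]$, which is disjoint from $\Sigma$. Thus
\[
 \eta_k=\int_{I_k}\big(p_{m_k}^2+p_{m_k+1}^2\big)\ud\mu\to0 .
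\]
Put $n_k=1+\int_{I_k^*}K_n(x,x)\ud\mu$, and let $\mathbf p$ be the vector $(p_j:j<m_k\wedge n)$.

The functions $h_l(z)=\int p_l(t)(t-z)^{-1}\ud\mu(t)$ satisfy the Wronskian identity
\begin{equation}\label{eq:wr}
 a_l(p_lh_{l+1}-p_{l+1}h_l)=1 .
\end{equation}
By orthogonality, for $l\in\{m_k,m_k+1\}$ and almost every $x$,
\[
 \mathbf p(x)h_l(x+i0)=\int\frac{\mathbf p(t)p_l(t)}{t-x-i0}\ud\mu(t).
\]
Let $x\in I_k$. By Bessel's inequality, the integral over $\RR\setminus I_k^*$ has norm $\lesssim1/|I_k|$. On $I_k^*$ we have $\int_{I_k^*}|\mathbf p||p_l|\ud\mu\le\sqrt{n_k}$. The Hilbert transform of functions with values in a Hilbert space is of weak type $(1,1)$ with an absolute constant \cite[Chapter II, \S5]{Stein}. Combine this with Chebyshev's inequality. For $0<\epsilon<1$, outside a set $Z_k\subset I_k$ of measure at most $\epsilon|I_k|$ we get
\[
 |\mathbf p||h_l|\lesssim\frac{\sqrt{n_k}}{\epsilon|I_k|},\qquad \mu'p_l^2\lesssim\frac{\eta_k}{\epsilon|I_k|}
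\]
for both values of $l$. By \eqref{eq:wr}, $\mu'|\mathbf p|^2\lesssim\epsilon^{-3}\eta_kn_k/|I_k|$ on $I_k\setminus Z_k$.

Sum over $k\ge k_0$ with $q^{k/2}\le M_n$. Then $\sum n_k\le3n+o(n)$, so the integral in \eqref{eq:trap} is at most
\[
 C\epsilon^{-3}n\sup_{k\ge k_0}\eta_k+\int_ZD_n+o(n),\qquad Z=\bigcup_kZ_k .
\]
We have $|Z\cap[0,z]|\le q\epsilon z$ for every $z>0$. By \eqref{eq:mass} and the absolute continuity of $\omega$, $n^{-1}\int_ZD_n\to0$ as $\epsilon\to0$, uniformly in $n$ and $k_0$. Letting $n\to\infty$, $k_0\to\infty$ and $\epsilon\to0$, in this order, proves \eqref{eq:trap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(ii)]
Fix $0<\eta<1$ and put $L=\eta^{-1/2}$. Choose $q$ so that the upper limit in Lemma \ref{lem:trap} is less than $\eta^2$. Let $\Theta_n\to\infty$ so slowly that $\Theta_n\log M_n$ and $\int_0^{\Theta_n}D_n$ are $o(n)$. Set
\[
 \Omega_n^\eta=\big\{x\ge\Theta_n:\ W_{n,q}(x)\le\eta D_n(x),\ \ \Theta_n\le xD_n(x)<\infty\big\}.
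\]
For large $n$, the integral of $D_n$ over $(0,\infty)\setminus\Omega_n^\eta$ is at most $2\eta n$.

Let $x,y\in\Omega_n^\eta$ with $|x-y|\le L/D$. Then $|y/x-1|\le L/\Theta_n$. Put $m=m(\sqrt q\,x)$. For large $n$ we have $m\le m(qx)$ and $m\le m(qy)$, so $|\tilde K_{m\wedge n}(x,y)|$ and $\tau_{m\wedge n}(x)$ are at most $\eta D$. Also $x/c_j,\,y/c_j\in[0,q^{-1/4}\lambda]$ for $j\ge m$.

If $n-m\le\sqrt{\Theta_n}$, then by Corollary \ref{cor:density} the indices from $m$ on contribute $O(\sqrt{\Theta_n}/x)=o(D)$ to $\tilde K_n(x,y)$ and to $\tau_n(x)$. Both are then at most $(\eta+o(1))D$ in modulus. Otherwise we apply Proposition \ref{prop:off}, noting that $\tau\mapsto\tau\sinc(\pi\tau(x-y))$ is $1$-Lipschitz. In either case the error in the asserted formula is at most $(2+7L)\eta D+o(D)$, hence at most $10\sqrt\eta\,D$ for large $n$. Finally, let $\eta=\eta_n\to0$ sufficiently slowly.
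\end{proof}

\section{The whole bulk for regular growth}\label{sec:reg}
In this section (R) holds, the gaps are open and, unless stated otherwise, $x\to+\infty$. Define $n_x$ by $c_{n_x}=x$. By (R), indices $j$ with $x/c_j\asymp1$ satisfy $j\asymp n_x$ and $x/c_j-x/c_{j+1}\asymp1/n_x$. Substituting $t=x/c_s$, we get
\begin{equation}\label{eq:size}
 \int_0^\infty(\omega'\mathbf 1_E)\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}\asymp\omega(E)\,\frac{n_x}x
\end{equation}
for Borel subsets $E$ of a fixed compact set in $(0,\infty)$.

\subsection{Turning points}
Let $\frakA^\circ$ be $\frakA$ with the entry $\alpha_{-1}$ joining the sites $-1$ and $0$ replaced by $0$. Its spectrum is the union of $\Sigma$ and a finite set. Between $\Lambda_{i-1}$ and $\Lambda_i$, $1\le i\le d$, fix a point $g_i$ outside this spectrum. Choose multiples $m_i$ of $N$ with $x/c_{m_i}\to g_i$, and let $A^\circ$ be $A$ with each $a_{m_i-1}$ replaced by $0$. Then $A^\circ=\bigoplus_{i=0}^dA_i$, where $A_i$ acts on the indices in
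\[
 J_i=[m_{i+1},m_i),\qquad m_{d+1}=0,\quad m_0=\infty .
\]
As $j$ runs through $J_i$, the point $x/c_j$ decreases and visits only the band $\Lambda_i$. A solution is a \emph{left solution} for $J_i$ if it vanishes at $m_{i+1}-1$. For $i\ge1$, it is a \emph{right solution} if it vanishes at $m_i$.

\begin{lemma}\label{lem:gap}
Let $\delta>0$. For large $x$, if $\dist(x/c_j,\Sigma)\ge\delta$ on the support of $v$, then
\[
 x\|v\|\le C_\delta\|(A-x)v\|\qquad\text{and}\qquad x\|v\|\le C_\delta\|(A^\circ-x)v\| .
\]
\end{lemma}
\begin{proof}
Since $0\in\Sigma$, we have $c_j\le x/\delta$ on the support. First let $v$ be supported within a fixed distance $L$ of such an index $j$. There $A/x$ differs by $o(1)$ from $(c_j/x)\frakA$, uniformly in $j$; for bounded $j$ both are $o(1)$. The same holds for $A^\circ$, with a translate of $\frakA^\circ$ near a cut. The ratio $\dist(t,\Sigma)/t$ is bounded below when $\dist(t,\Sigma)\ge\delta$. So both inequalities hold for large $x$, with a constant independent of $L$.

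In general, take functions $\chi_k$ with $\sum\chi_k^2=1$, supports of length at most $L$, bounded overlap and $|\Delta\chi_k|\lesssim1/L$. Then
\[
 \sum_k\|(A-x)\chi_kv\|^2\le2\|(A-x)v\|^2+C_\delta x^2L^{-2}\|v\|^2,
\]
and likewise for $A^\circ$. Choose $L$ large.
\end{proof}

\begin{lemma}\label{lem:turn}
Let $u$ be a left solution for $J_i$ at $x$, and let $t_*=\sup\Lambda_i$. Let $\delta>0$ be small, and let $n$ be a multiple of $N$ with $x/c_n\to t_*-\delta$. Then, for $x$ large depending on $\delta$,
\[
 \sum_{j\in J_i,\ j<n}u_j^2\lesssim\sqrt\delta\,\frac{n_x}x\,\calS_n(u).
\]
For a right solution the same holds with $t_*=\inf\Lambda_i$, $x/c_n\to t_*+\delta$, and the sum over $j\in J_i$, $j\ge n$.
\end{lemma}
\begin{proof}
We treat both cases together. Let $n'$ be a multiple of $N$ such that $x/c_{n'}$ tends to the point outside $\Sigma$ at distance $\delta$ from $t_*$. Let $Z$ be the set of indices between $n$ and $n'$.

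Let $\chi$ be a cutoff on $J_i$, supported where $x/c_j$ lies beyond $t_*$, outside $\Lambda_i$, by at least $\delta/4$. We take $\chi=1$ where it lies beyond by at least $\delta/2$, and $|\Delta\chi|\le C_\delta/n$ within $J_i$. Extend $\chi u$ by zero. Because of the boundary condition, $(A^\circ-x)\chi u$ consists only of commutator terms located in $Z$. Lemma \ref{lem:gap} gives
\begin{equation}\label{eq:deep}
 \|\chi u\|^2\le C_\delta n^{-2}\sum_{j\in Z}u_j^2 .
\end{equation}
So it suffices to bound the last sum.

Let $\frakX(t;\boldsymbol\xi_j)$ be the matrix $\frakX_0(t)$ formed with the periodic parameters $\alpha_k+\xi_{jN+k}$ and $\beta_k+\xi'_{jN+k}$, $0\le k<N$. Put $t_j=x/c_{jN}$. By (R), for $jN\in Z$,
\[
 B_{jN+N-1}(x)\cdots B_{jN}(x)=\frakX(t_j;\boldsymbol\xi_j)+O(1/n).
\]
Let $\varsigma=\frac12\tr\frakX_0(t_*)=\pm1$ and $z=2-\varsigma\tr\frakX(t;\boldsymbol\xi)$. Take a non-zero real vector $e$ which is not an eigenvector of $\frakX_0(t_*)$, and let $P$ have columns $(\varsigma\frakX-1+z)e$ and $e$. Near $(t_*,0)$ the matrix $P$ is smooth and invertible, and
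\[
 P^{-1}(\varsigma\frakX)P=\begin{pmatrix}1&1\\-z&1-z\end{pmatrix}.
\]
This matrix preserves the form $T_z(f,g)=g^2+zf(f+g)$.

Write $z_j,P_j$ for the values at $(t_j,\boldsymbol\xi_j)$. Then $|z_j|\lesssim\delta$ and $\Delta P_j=O(1/n)$. Since $\tr\frakX_0'(t_*)\ne0$ and $\Delta\boldsymbol\xi_j=o(1/n)$, the numbers $\Delta z_j$ have constant sign and $|\Delta z_j|\asymp1/n$. Put $(f_j,g_j)^T=\varsigma^jP_j^{-1}\vec u_{jN}$ and $r_j=(f_j^2+g_j^2)^{1/2}$. Then
\[
 f_{j+1}=f_j+g_j+O(r_j/n),\qquad g_{j+1}=g_j-z_j(f_j+g_j)+O(r_j/n).
\]
For $T_j=T_{z_j}(f_j,g_j)$ and $n\ge1/\delta$, it follows that
\begin{align}
 \Delta T_j&=r_j^2\Delta z_j+O\big(n^{-1}(r_j|g_j|+\delta r_j^2)\big),\label{eq:T}\\
 \Delta(f_jg_j)&=g_j^2+O(\delta r_j^2).\label{eq:vir}
\end{align}

Let $S=\sum_{jN\in Z}r_j^2$, $k=n/N$ and $k'=n'/N$. Then $\sum_Zu_j^2\lesssim S/x$. Summing \eqref{eq:vir} gives $\sum g_j^2\lesssim\delta S+r_k^2+r_{k'}^2$. Hence
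\[
 \sum r_j|g_j|\le\sqrt\delta\,S+\delta^{-1/2}\sum g_j^2\lesssim\sqrt\delta\,S+C_\delta(r_k^2+r_{k'}^2).
\]
Summing \eqref{eq:T} and absorbing the term $\sqrt\delta\,S$, we obtain
\[
 S\lesssim n|T_k|+n|T_{k'}|+C_\delta(r_k^2+r_{k'}^2).
\]
By \eqref{eq:deep}, $|T_{k'}|\lesssim r_{k'}^2\le C_\delta n^{-2}S$, so the terms with $k'$ can be absorbed too.

At the other end $z_k\asymp\delta$. The form $T_{z_k}\circ P_k^{-1}$ is positive definite, has determinant $\asymp\delta$, and is invariant under $\frakX(t_k;\boldsymbol\xi_k)$. It is therefore a multiple, of size $\asymp\sqrt\delta$, of $|\ell_\zeta|^2$, where $\zeta$ is the fixed point of that matrix. Since $\boldsymbol\xi_k\to0$, we get $T_k\lesssim\sqrt\delta\,\calS_n(u)$ and $r_k^2\le C_\delta\calS_n(u)$. Thus $S\lesssim n\sqrt\delta\,\calS_n(u)$ for large $x$.
\end{proof}

\begin{proposition}\label{prop:block}
Let $x/c_n$ stay in a compact subset of $\Lambda_i$, and put
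\[
 \tau^-=\int_0^n\omega_i'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s},\qquad
 \tau^+=\int_n^\infty\omega_i'\Big(\frac x{c_s}\Big)\frac{\mathrm ds}{c_s}.
\]
If $y/x\to1$, then a left solution $u$ and, for $i\ge1$, a right solution $v$ at $y$ satisfy
\[
 \sum_{j\in J_i,\ j<n}u_j^2=(\pi+o(1))\tau^-\calS_n(u),\qquad
 \sum_{j\in J_i,\ j\ge n}v_j^2=(\pi+o(1))\tau^+\calS_n(v).
\]
\end{proposition}
\begin{proof}
The cuts chosen for $x$ are also admissible for $y$. Split the sum and the integral at an index as in Lemma \ref{lem:turn}. Between that index and $n$, Proposition \ref{prop:band} applies, and $\omega'(y/c_s)/\omega'(x/c_s)\to1$ uniformly. The rest of the integral is $O(\sqrt\delta\,n_x/x)$ by \eqref{eq:size}. By Lemma \ref{lem:turn}, so is the rest of the sum divided by the action. Since $\tau^\pm\gtrsim n_x/x$ by \eqref{eq:size}, we conclude by letting $\delta\to0$.
\end{proof}

\subsection{The sine kernel}

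\begin{corollary}\label{cor:last}
Let $x\to+\infty$, with $x/c_n$ in a compact subset of $\Lambda$, and put $m=m_1$. Then \eqref{eq:global} holds with $\tilde K_n$ replaced by the weighted kernel of $\mu_m$ with $n-m$ terms.
\end{corollary}
\begin{proof}
We have $x\tau_n(x)\gtrsim n_x\to\infty$, so $y=x+O(1/\tau_n(x))$ implies $y/x\to1$. Apply Lemma \ref{lem:phase} to the left solutions for $J_0$ with $u_m=1$, taking $\zeta=\zeta_n(x/c_n)$. Corollary \ref{cor:density} gives $\pi\mu_m'(y)R(y)^2\to1$, and Proposition \ref{prop:block} gives $\phi'(y)=(\pi+o(1))\tau_n(x)$. Now use \eqref{eq:sinc}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:B}]
It is enough to consider sequences $x\in c_nI$ that are bounded or tend to $\pm\infty$. If $x\to+\infty$, then $d=0$ and $m_1=0$, so Corollary \ref{cor:last} applies. The case $x\to-\infty$ follows by reflection.

Let $x$ be bounded. For fixed $M$, the function $D_M$ is bounded, because $c_s$ has positive slope on each interval $[j,j+1]$ and $\omega'$ is bounded near $0$. Since $x/c_s\to0$, it follows that $\tau_n(x)/\rho_n\to\omega'(0)$ uniformly. So \eqref{eq:global} follows from Theorem \ref{thm:A}(i).
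\end{proof}

\subsection{The discrete sine kernel}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Here $n_x\asymp n$. By \eqref{eq:size} we may pass to a subsequence along which $\sigma_i$ and $\gamma_i$ exist. Put $h=c_n/n$, and let $\Pi_n$ be the projection onto the indices $j<n$. For $f\in C_c^\infty(\RR)$ with $-1\le f\le0$, Andr\'eief's identity gives
\begin{equation}\label{eq:det}
 \mathbb E\prod_{j=1}^n\Big(1+f\Big(\frac{\lambda_j-x}h\Big)\Big)
 =\det\Big(\Id+\Pi_nf\Big(\frac{A-x}h\Big)\Pi_n\Big).
\end{equation}
Convergence of these Laplace functionals implies convergence in distribution.

We first replace $A$ by $A^\circ$. Let $\chi$ be a cutoff equal to $1$ near the cuts, with $|\Delta\chi|\lesssim1/n$, supported where $x/c_j$ stays at a fixed distance from $\Sigma$. Let $G=(A-x\mp ih)^{-1}$, so that $\|G\|\le1/h$. Since $\|[A,\chi]\|\lesssim h$, we have $\|(A-x)\chi G\|\lesssim1$. Lemma \ref{lem:gap} gives $\|\chi G\|\lesssim1/x$, and the same holds for the resolvent $G^\circ$ of $A^\circ$.

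The operator $A-A^\circ=\chi(A-A^\circ)\chi$ has trace norm $O(x)$. By the resolvent identity, $h\|G-G^\circ\|_1\lesssim1/n$. So the Cayley transforms $U,U^\circ$ of $(A-x)/h$ and $(A^\circ-x)/h$ satisfy $\|U^k-(U^\circ)^k\|_1\lesssim|k|/n$. Viewing $f$ as a smooth function on the circle and expanding it in a Fourier series, we obtain
\[
 \Big\|f\Big(\frac{A-x}h\Big)-f\Big(\frac{A^\circ-x}h\Big)\Big\|_1\to0 .
\]
On contractions the determinant is $1$-Lipschitz in the trace norm. Hence \eqref{eq:det} equals, up to $o(1)$, the product of the corresponding determinants for the blocks $A_i$. We find the limit of each factor.

The block $A_0$ is the Jacobi matrix of $\mu_{m_1}$. If $t\in\Lambda$, then by Corollary \ref{cor:last} its rescaled kernel converges locally uniformly to that of the sine process of density $\sigma_0$, and so the determinants converge. If $t\ge\sup\Lambda$, then $\sigma_0=0$. In this case $\Pi_n\le\Pi_{n'}$, where $x/c_{n'}\to\sup\Lambda-\delta$. By Corollary \ref{cor:last} and \eqref{eq:size}, the expected number of rescaled points in a fixed interval is $O(\sqrt\delta)$. So the limit process is empty.

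Let $i\ge1$. Take an index $n'$ such that $x/c_{n'}$ tends to a point of $\Lambda_i$, and define $\tau^\pm$ with $n'$ in place of $n$. Then $h(\tau^-+\tau^+)\to\gamma_i$. Let $\phi_u,\phi_v$ be the phases at $n'$, in the sense of Lemma \ref{lem:phase} with $\zeta=\zeta_{n'}(x/c_{n'})$, of the left and right solutions. A point $y$ is an eigenvalue of $A_i$ exactly when these solutions are proportional, that is, when $\phi_u(y)-\phi_v(y)\in\pi\ZZ$. By Proposition \ref{prop:block},
\[
 \phi_u'(y)=(\pi+o(1))\tau^-,\qquad\phi_v'(y)=-(\pi+o(1))\tau^+\qquad\text{for }y=x+O(h).
\]
So, along a further subsequence, the rescaled eigenvalues $(y_k-x)/h$, numbered consecutively from $x$, converge to a translate of $\gamma_i^{-1}\ZZ$. The eigenvector $u(y_k)$ has squared norm $(\pi+o(1))(\tau^-+\tau^+)R(y_k)^2$. By \eqref{eq:sinc}, the entries of $\Pi_{n'}$ in the normalized eigenbasis are
\begin{equation}\label{eq:disc}
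 \vartheta\sinc\big(\pi\vartheta(k-l)\big)+o(1),\qquad\vartheta=\frac{\tau^-}{\tau^-+\tau^+}.
\end{equation}
Only boundedly many $k,l$ enter the determinant.

If $t\in\Lambda_i$, take $n'=n$, so that $\vartheta\to\sigma_i/\gamma_i$. If $t\le\inf\Lambda_i$, then $\sigma_i=\gamma_i$ and $\Pi_n\ge\Pi_{n'}$ for every choice of $n'$. As $\vartheta$ can be made arbitrarily close to $1$ in \eqref{eq:disc}, the entries of $\Pi_n$ tend to those of the identity. Likewise, if $t\ge\sup\Lambda_i$, then $\sigma_i=0$ and the entries tend to $0$. In each case we obtain the discrete sine kernel with filling $\sigma_i/\gamma_i$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:B}]
By reflection, suppose that $d\ge1$ and that $I$ contains a point $t>0$. If \eqref{eq:global} held at $x=tc_n$, the limit in Theorem \ref{thm:C} would be a sine process. But $\sigma_1=\gamma_1$, so the limit contains a fixed lattice almost surely. This is a contradiction.
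\end{proof}

\begin{remark}\label{rem:closed}
If $\xi=\xi'=0$ in (R), then Theorems \ref{thm:B} and \ref{thm:C} hold without the assumption that the gaps are open, provided that ``band'' means a component of the interior of $\Sigma$.

Indeed, at a closed gap $t_*$ we have $\frakX_j(t)=\pm\Id+(t-t_*)Y_j(t)$. The zero of $2\mp\tr\frakX_j(t)=(t-t_*)^2\det Y_j(t)$ is exactly double \cite[Chapter 5]{Simon}, so $\tr Y_j(t_*)=0<\det Y_j(t_*)$. Hence $\zeta_j$ extends smoothly across $t_*$ with values in $\CC_+$, and $\omega'$ extends by \eqref{eq:omega}. The error in \eqref{eq:B} is now $O(1/j)$, so one step changes the action by a factor $1+O(1/j)$. The $O(\delta n_x)$ indices with $|x/c_j-t_*|\le\delta$ therefore change it by a factor $1+O(\delta)$. They contribute $O(\delta n_x/x)$ to the integrals and to $\sum u_j^2$ divided by the action. Letting $\delta\to0$ extends Corollary \ref{cor:density} and Proposition \ref{prop:block}, and the rest of the proofs is unchanged.
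\end{remark}

\section{Optimality of the error term}\label{sec:ex}

\begin{proof}[Proof of Theorem \ref{thm:D}]
We define $b$ in stages $i=3,4,\dots$. At stage $i$ put $k=2^{-i}$, take $n=n_i$ large in terms of $k$ and the earlier stages, and let $x=c_n$. All implied constants are absolute. Write $x/c_j=2\cos\theta_j$ when $x/c_j<2$, so that $\zeta_j(x/c_j)=e^{\mathrm i\theta_j}$. The sets
\[
 Z'=\{j:k/2\le\theta_j<k\},\qquad Z=\{j:k\le\theta_j<2k\}
\]
are adjacent intervals in $[n/4,n)$, each with $\asymp nk^2$ elements. The sequence $b$ will vanish outside the sets $Z$ of the various stages.

Let $z_j=\ell_{e^{\mathrm i\theta_j}}(\vec p_j(x))=|z_j|e^{\mathrm i\psi_j}$. This depends only on $b_l$ with $l<j$, so we may define recursively
\[
 \frac{b_j}{a_j}=\frac{\sin2\psi_j}{nk^2},\qquad j\in Z .
\]
For large $n$ this gives $|b_j|/c_j\le L_j/j$. On $Z$ we have
\[
 B_j(x)=\begin{pmatrix}0&1\\-1&2\cos\theta_j-b_j/a_j\end{pmatrix}+O\Big(\frac1n\Big),\qquad
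 \Delta\theta_j=O\Big(\frac1{nk}\Big),
\]
and $\sqrt k\,|v|\lesssim|\ell_{e^{\mathrm i\theta_j}}(v)|\lesssim|v|/\sqrt k$. Together with \eqref{eq:lip}, this yields
\[
 z_{j+1}=e^{\mathrm i\theta_j}\Big(z_j-\frac{b_j}{a_j\sin\theta_j}\Im z_j\Big)+O\Big(\frac{|z_j|}{nk^2}\Big).
\]
Hence, for large $n$ and a suitable choice of the arguments,
\[
 \frac k2\le\Delta\psi_j\le3k,\qquad
 \Delta\log|z_j|=-\frac{\sin^22\psi_j}{2nk^2\sin\theta_j}+O\Big(\frac1{nk^2}\Big).
\]

By the first estimate, this stage contributes $O(k)$ to the total variation of $b_j/a_j$. So (H) holds with $r=1$. The same estimate shows that $\sin^22\psi_j\ge\frac14$ for a fixed positive proportion of $j\in Z$. By the second estimate, the action of $p(x)$ is multiplied across $Z$ by at most $Ce^{-1/(Ck)}$.

On $Z'$, and between $Z$ and $n$, we have $b_j=0$. Apply Proposition \ref{prop:band} there, for the parameters with $b\equiv0$ and with $k$ fixed. For large $n$,
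\[
 K_n(x,x)\ge\sum_{j\in Z'}p_j(x)^2\gtrsim k\sqrt n\,\calS_{\min Z}(p(x))
 \gtrsim k\,e^{1/(Ck)}\sqrt n\,\calS_n(p(x)).
\]
For the completed sequence $b$, Corollary \ref{cor:density} with $I=[0,1]$ gives $\pi\mu'(x)\calS_n(p(x))\to1$. Since $\tau_n(c_n)\asymp\sqrt n$, the ratio in the theorem is $\gtrsim ke^{1/(Ck)}$ at $n=n_i$. This tends to infinity with $i$.
\end{proof}

\end{document}
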